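\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CP}{\mathbb{CP}^2}

\begin{document}

\title{Minimality of Symplectic Fiber Sums: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Usher and Dorfmeister that decides when a symplectic fiber sum of two 4-manifolds is minimal. The proof covers surfaces of every genus and uses neither relative Gromov--Witten invariants nor a gluing formula. An exceptional sphere in the sum is degenerated into the summands by Gromov compactness, and two elementary inequalities control the limit.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The fiber sum $M=X\#_VY$ of Gompf \cite{G} and McCarthy--Wolfson \cite{MW} is a basic source of symplectic 4-manifolds. To compute the Kodaira dimension of such a sum, one first needs to know whether it is minimal, that is, whether it is free of embedded symplectic spheres of square $-1$.

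Stipsicz \cite{S} raised this question for Lefschetz fibrations, and Li and Stipsicz \cite{LS} answered it for minimal summands that are neither rational nor ruled. Usher \cite{U} settled the case where $V$ has positive genus. He degenerates an exceptional sphere and shows that the class $K+V$ is nonnegative on holomorphic spheres. For rational summands this rests on the chamber theory of Friedman and Morgan \cite{FM}. Dorfmeister \cite{D} settled the case where $V$ is a sphere. His argument uses the sum formula of Li and Ruan \cite{LR}, vanishing results for relative invariants, an index count for curves with components in $V$, and a reduction to curves whose part in $\CP$ is connected.

We keep Usher's strategy, including his observation that only compactness is needed from the sum formula, and carry it through in every genus. Section \ref{pre} lists the standard results we quote and sets up the degeneration. It also proves the first of our two inequalities, Lemma \ref{noether}. This is a form of Noether's inequality for Cremona transformations, and it replaces the chamber theory. Section \ref{sums} recalls McDuff's list of the possible summands along a sphere and verifies the sufficient conditions for non-minimality.

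Section \ref{min} shows that these conditions are necessary. The main case is the rational blow-down of a $-4$-sphere, where $V$ is a conic in $Y=\CP$. We count all components of the limit that lie in $V$ as curves in $\CP$, so they need no separate treatment. If the part in $\CP$ has degree $d$, the remaining part $A$ satisfies
\[
-K\cdot A=d+1,\qquad A^2=-d^2-1.
\]
This is the case of equality in our second inequality, an estimate for sums of squares. It forces $A=de_1+e_2$ for two disjoint exceptional spheres. Noether's inequality then reduces matters to $d=1$, which gives the following.

\begin{lemma}\label{blowdown}
Suppose that the rational blow-down of a symplectic $-4$-sphere $V\subset X$ is not minimal. Then either $X\setminus V$ contains an exceptional sphere, or $X$ contains two disjoint exceptional spheres that each meet $V$ in one point, transversely and positively.
\end{lemma}

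The full statement is as follows.

\begin{theorem}[Usher \cite{U}, Dorfmeister \cite{D}]\label{main}
Let $M=X\#_VY$ be a symplectic fiber sum of closed 4-manifolds along a surface $V$ of genus $g\ge0$.
\begin{enumerate}
\item Each of the following conditions implies that $M$ is not minimal:
\begin{itemize}
\item[(a)] there is an exceptional sphere in $X\setminus V$ or in $Y\setminus V$;
\item[(b)] one summand is $\CP$, with $V$ a sphere in class $2H$, and the other contains two disjoint exceptional spheres that each meet $V$ in one point, transversely and positively.
\end{itemize}
\item If one summand is an $S^2$-bundle over a surface of genus $g$ with $V$ as a section, then $M$ is minimal exactly when the other summand is.
\item If none of these hypotheses holds, then $M$ is minimal.
\end{enumerate}
\end{theorem}

No result of \cite{U} or \cite{D} is used in the proof.

\section{Preliminaries}\label{pre}

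\subsection{Symplectic fiber sum}\label{model}

The manifolds $X$, $Y$ and $V$ are closed and connected. The two copies of $V$ have the same area, so by Moser's theorem we may assume that they carry the same area form $\omega_V$. The gluing data identify their normal bundles with a complex line bundle $L$ and its dual $L^*$.

Choose a complex structure on $V$, and a holomorphic structure and a Hermitian metric on $L$. By the symplectic neighborhood theorem, for small $\epsilon$ there are neighborhoods
\[
\nu_X=\{x\in L:|x|\le\epsilon\},\qquad \nu_Y=\{y\in L^*:|y|\le\epsilon\}
\]
of $V$ on which the symplectic forms are the K\"ahler forms
\[
\omega_X=\omega_V+\tfrac i2\partial\bar\partial|x|^2,\qquad
\omega_Y=\omega_V+\tfrac i2\partial\bar\partial|y|^2 .
\]
Fix a small complex number $t\ne0$. As a smooth manifold, $M$ is obtained by deleting $\{|x|\le |t|/\epsilon\}$ and $\{|y|\le |t|/\epsilon\}$ and gluing the remaining annulus bundles by the equation $xy=t$.

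\subsection{Notation}

We identify homology with cohomology, ignore torsion, and use the same letter for a surface and its class. The canonical class is $K$, or $K_X$ when needed. Every almost complex structure $J$ is compatible with the symplectic form.

A \emph{$J$-curve} is the image of a simple $J$-holomorphic map from a closed connected surface. It is a \emph{$J$-sphere} if the domain is $S^2$. Distinct $J$-curves have nonnegative intersection number. This number is $0$ only if they are disjoint, and $1$ only if they meet once, transversely. For a $J$-sphere $C$ the even integer $C^2+K\cdot C$ is at least $-2$, with equality exactly when $C$ is embedded. See \cite{MS} for these facts and for Gromov compactness and transversality.

A class is \emph{effective} if it is a sum of $J$-curves, possibly empty. It is \emph{nef} if it pairs nonnegatively with every $J$-curve. When $b^+=1$ we use the light cone lemma: two classes of nonnegative square and nonnegative area pair nonnegatively, and they pair to zero only if they are linearly dependent.

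\subsection{Minimality of 4-Manifolds}

An \emph{exceptional class} is the class of an \emph{exceptional sphere}, meaning an embedded symplectic sphere of square $-1$. A \emph{fiber class} is the class of an embedded symplectic sphere of square $0$. The pair $(X,V)$ is \emph{relatively minimal} if $X\setminus V$ contains no exceptional sphere.

We call $X$ \emph{rational or ruled} if it is obtained from $\CP$ or from a symplectic $S^2$-bundle by zero or more blow-ups. It is \emph{rational} if moreover $b_1=0$. We quote the following standard results.

\begin{itemize}
\item[(A)] (\cite{M}, \cite{W}) Exceptional classes and fiber classes persist under deformation of the symplectic form. For every $J$ they are represented by stable $J$-holomorphic maps of genus $0$. For generic $J$ every exceptional class is represented by an embedded $J$-sphere. Hence distinct exceptional classes pair nonnegatively, and pairwise orthogonal ones can be blown down together. An exceptional class of a blow-down of $X$ is also exceptional in $X$.

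\item[(B)] (\cite{T}, \cite{Li}) A symplectic 4-manifold contains an exceptional sphere if and only if it contains a smoothly embedded sphere of square $-1$. So minimality depends only on the oriented diffeomorphism type.

\item[(C)] (\cite{T}, \cite{Liu}) If $b^+>1$, then $K$ is effective for every $J$. If $X$ is minimal with $b^+=1$ and is not rational or ruled, then $K^2\ge0$ and $K\cdot\omega\ge0$.

\item[(D)] (\cite{M}, \cite{W}) A blow-down of a rational manifold is rational. A rational manifold is deformation equivalent to $S^2\times S^2$ or to $\CP$ blown up at $k\ge0$ points, with a K\"ahler form.

\item[(E)] (\cite{M}, \cite{W}) Let $F$ be a fiber class. For every $J$, either the $J$-spheres in class $F$ are the fibers of an $S^2$-bundle structure on $X$, or $F$ is represented by a connected union of at least two $J$-spheres, counted with multiplicity.
\end{itemize}

\begin{definition}
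An almost complex structure $J$ on $X$ is \emph{standard} if it agrees with the complex structure of $L$ on $\nu_X$. It is \emph{adapted} if, in addition, $K\cdot C<0$ for every $J$-sphere $C\ne V$.
\end{definition}

Part (2) of the next lemma is a special case of \cite[Theorem 1.2.7]{MO}.

\begin{lemma}\label{adapted}
Suppose that $g>0$ or $V^2<0$. Then adapted structures exist, and any adapted $J$ has the following properties.
\begin{enumerate}
\item A $J$-sphere $C\ne V$ has $C^2\ge-1$, and it is exceptional if $C^2=-1$.
\item Let $E$ be an exceptional class. If $g>0$ or $E\cdot V\ge0$, then $E$ is represented by an exceptional $J$-sphere other than $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be standard. A $J$-sphere $C\subset\nu_X$ has positive area, so it projects to $V$ with positive degree. Then $g=0$ and $C\cdot V<0$, so $C=V$. Thus every other $J$-sphere leaves $\nu_X$, and all of these are regular when $J$ is generic outside $\nu_X$. Their index $-2K\cdot C-2$ is then nonnegative, so $J$ is adapted.

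Part (1) follows from the adjunction inequality. For (2), write $E$ as a sum of $J$-spheres by (A). Since $E^2<0$, one of them satisfies $E\cdot C<0$, and hence $C^2<0$. The hypothesis gives $C\neq V$, so $C$ is exceptional by (1). Distinct exceptional classes pair nonnegatively, so $C$ represents $E$.
\end{proof}

\subsection{Rational and Ruled Manifolds}

\begin{lemma}\label{recognize}
Let $P$ be a nef sum of $J$-spheres in $X$ with $K\cdot P<0$. Then either $X$ is rational or $P$ is a positive multiple of a fiber class.
\end{lemma}

\begin{proof}
We have $P^2\ge0$ and $P\cdot\omega>0$. The class $K$ is not effective, so $b^+=1$ by (C). Write $K=K_0+\sum E_i$, where $K_0$ is the canonical class of a minimal blow-down and the $E_i$ are exceptional. The $E_i$ are effective, so $K_0\cdot P<0$. By (C) and the light cone lemma, $X$ is rational or ruled.

If $X$ is not rational, it maps onto a surface of positive genus, with some fiber class $F$. Spheres have degree zero over this surface, so $P\cdot F=0$. The light cone lemma shows that $P$ is a positive multiple of $F$.
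\end{proof}

The proof of the next lemma is the classical Cremona reduction of Noether; see \cite{DO} for an account of that method. A related statement is proved with chamber theory in \cite[Section 3.4]{U}.

\begin{lemma}\label{noether}
Let $X$ be rational with $b_2\ge3$. Let $\lambda$ and $\mu$ be integral classes that pair nonnegatively with every exceptional class. If $K\cdot\mu\le0$, then $\lambda\cdot\mu\ge0$.
\end{lemma}

\begin{proof}
Put $k=b_2-1$. By (D) there are $k$ pairwise orthogonal exceptional classes $E_1,\dots,E_k$, and blowing down any such family gives $\CP$. So the family determines a line class $H$ with $K=-3H+\sum E_i$, and the classes $H-E_i-E_j$ with $i\ne j$ are exceptional. Write
\[
\lambda=aH-\sum b_iE_i,\qquad \mu=a'H-\sum b_i'E_i .
\]
The hypotheses give $0\le b_i\le a$, $0\le b_i'\le a'$ and $\sum b_i'\le3a'$.

Choose the family so that $a$ is as small as possible, and order it so that $b_1\ge b_2\ge\cdots$. Set $b_3=0$ if $k=2$. We claim that $a\ge b_1+b_2+b_3$. For $k=2$, this follows by pairing $\lambda$ with $H-E_1-E_2$. For $k\ge3$, the classes
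\[
H-E_2-E_3,\quad H-E_1-E_3,\quad H-E_1-E_2,\quad E_4,\ \dots,\ E_k
\]
form another such family, with line class $2H-E_1-E_2-E_3$. Our choice gives $2a-b_1-b_2-b_3\ge a$, as claimed. Therefore
\[
\sum b_ib_i'\le(b_1-b_3)b_1'+(b_2-b_3)b_2'+b_3\sum b_i'\le(b_1+b_2+b_3)a'\le aa'. \qedhere
\]
\end{proof}

\subsection{Splitting of classes under fiber sums}

We use the usual degeneration of $M$ to $X\cup_VY$, as in \cite[Section 2]{IP}. We include the construction to show that it works for any standard almost complex structures.

\begin{lemma}\label{split}
Let $J_X$ and $J_Y$ be standard, and suppose that $M$ is not minimal. Then there are a sum $A_X$ of $J_X$-spheres other than $V$ and a sum $A_Y$ of $J_Y$-spheres such that
\begin{gather}
(K_X+V)\cdot A_X+(K_Y+V)\cdot A_Y=-1,\label{canonical}\\
A_X\cdot V=A_Y\cdot V.\label{match}
\end{gather}
Moreover, there is a class $E\in H_2(M)$ with $E^2=-1$ and
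\begin{equation}\label{pairing}
E\cdot S=A_X\cdot S\quad\text{for all }S\in H_2(X\setminus\nu_X).
\end{equation}
\end{lemma}

\begin{proof}
Let $D\subset\mathbb C$ be the open disc of radius $\epsilon^2/8$, and put
\[
N=\{(x,y)\in L\oplus L^*:\ |x|<\epsilon,\ |y|<\epsilon,\ xy\in D\}.
\]
Attach $(X\setminus\{|x|\le\epsilon/2\})\times D$ to $N$ by the biholomorphism $(x,y)\mapsto(x,xy)$, defined for $|x|>\epsilon/2$. Attach $(Y\setminus\{|y|\le\epsilon/2\})\times D$ in the same way. The result is an almost complex 6-manifold $(\mathcal Z,J)$ with a proper holomorphic map $t\colon\mathcal Z\to D$, equal to $xy$ on $N$. Its fiber over $0$ is $X\cup_VY$, and the other fibers $M_t$ are diffeomorphic to $M$.

Let $\chi\ge0$ be a smooth function equal to $1$ on $[0,\epsilon/4]$ and to $0$ on $[\epsilon/2,\infty)$. On $N$ define
\[
\Omega=\omega_V+\tfrac i2\partial\bar\partial\bigl(\chi(|y|)\,|x|^2+\chi(|x|)\,|y|^2+|xy|^2\bigr).
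\]
On the two overlaps this is $\omega_X+\frac i2dt\wedge d\bar t$ and $\omega_Y+\frac i2dt\wedge d\bar t$, so it extends to a closed $J$-invariant form on $\mathcal Z$. At a point with $y=0$, it is $\omega_X$ plus $\chi(|x|)+|x|^2$ times the area form of the fiber of $L^*$, so it is positive there. The same holds where $x=0$. After shrinking $D$, the form $\Omega$ is symplectic and compatible with $J$.

The fibers $M_t$ with $t>0$ form a symplectic deformation. By (B) they have an exceptional class $E$, and by (A) this class is represented by a stable map of genus $0$ into each $M_t$. Let $t\to0$. Gromov compactness in $\mathcal Z$ gives a stable map of genus $0$ into $X\cup_VY$ that is homologous to $E$ in $\mathcal Z$. Since $x$ and $y$ are holomorphic, each component either maps into $V$ or meets $V$ at finitely many points. Hence it maps into $X$ or into $Y$. Let $A_Y$ be the sum of the components in $Y$, including those in $V$, and let $A_X$ be the sum of the others.

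The normal bundle of $M_t$ is trivial. The conormal bundle of $X$ has the section $dt$, which vanishes simply along $V$. So the normal bundle of $X$ has Chern class $-V$, and likewise for $Y$. Thus $-c_1(\mathcal Z)$ restricts to $K_{M_t}$, $K_X+V$ and $K_Y+V$ on $M_t$, $X$ and $Y$. Evaluating it on $E=A_X+A_Y$ gives \eqref{canonical}. Intersecting with the submanifold $X$ gives $0=-A_X\cdot V+A_Y\cdot V$, which is \eqref{match}. Intersecting with $S\times D$, for a closed oriented surface $S\subset X\setminus\nu_X$, gives \eqref{pairing}.
\end{proof}

\section{Symplectic Sums with Rational and Ruled Summands}\label{sums}

Suppose that $(Y,V)$ is relatively minimal and that $V$ is a sphere with $V^2\ge0$. By McDuff's theorem \cite[Theorem 1.4]{M}, the pair is one of the following:
\begin{itemize}
\item a line in $\CP$;
\item a conic in $\CP$;
\item a fiber of an $S^2$-bundle;
\item a section of an $S^2$-bundle over $S^2$.
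\end{itemize}
Conics and sections give the special cases in the theorem. The constructions below are well known; see \cite{G}, \cite{U} and \cite{D}. By (B), it is enough to carry them out smoothly.

\begin{proof}[Proof of Theorem \ref{main}(1)]
In case (a), the sphere misses a small neighborhood of $V$ and so survives in $M$. In case (b), take the line in $\CP$ through the two points at which the exceptional spheres meet $V$. It crosses the conic transversely at these points and nowhere else. After an isotopy, the three spheres meet the neighborhoods of $V$ in normal discs, and they glue to an embedded sphere in $M$. Push-offs by nearby normal discs glue as well, so this sphere has square $-1+1-1=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $V$ is a section of an $S^2$-bundle structure on $Y$. The structure group reduces to $SO(2)$, so $Y$ is a union of two disc bundles, namely a tubular neighborhood of $V$ and its complement. The complement is attached to $X\setminus\operatorname{int}\nu_X$ by an isomorphism of circle bundles. This extends radially to an isomorphism with the disc bundle $\nu_X$. Hence there is an orientation preserving diffeomorphism from $M$ to $X$.
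\end{proof}

\section{Minimality of Sums}\label{min}

It remains to prove Theorem \ref{main}(3). Throughout this section both pairs are relatively minimal, and in neither summand is $V$ a section of an $S^2$-bundle structure, except in Section \ref{cp2} and Section \ref{rbd}, which need only relative minimality. We show that $M$ is minimal unless condition (1b) holds. When $g=0$ we label the summands so that $V^2\ge0$ in $Y$, and we go through McDuff's list.

\subsection{Minimality of Sums in Positive Genus}

The following statement is due to Usher. For later treatments of the class $K+V$ and of curves with $K\cdot C<0$, see \cite{LZ} and \cite{Z}.

\begin{lemma}\label{nef}
Let $g>0$ and let $J$ be adapted. Then $(K+V)\cdot C\ge0$ for every $J$-sphere $C$ in $X$.
\end{lemma}

\begin{proof}
Put $\lambda=K+V$. Every exceptional class $E$ is represented by an exceptional $J$-sphere, by Lemma \ref{adapted}. This sphere meets $V$, so $\lambda\cdot E\ge0$.

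Next let $F$ be a fiber class, so that $K\cdot F=-2$, and apply (E). Suppose first that the $J$-spheres in class $F$ fiber $X$. Then $V$ is neither a fiber nor a section, so $V\cdot F\ge2$ and $\lambda\cdot F\ge0$. Otherwise $F=C_1+C_2$ is a connected sum of two $J$-spheres with $K\cdot C_i=-1$. Their squares are odd and at least $-1$. Since $F^2=0$, the two spheres are distinct and both have square $-1$. So they are exceptional, and again $\lambda\cdot F\ge0$.

Now let $C$ be any $J$-sphere. If $C^2<0$, it is exceptional and we are done. Otherwise $C$ is nef with $K\cdot C<0$. By Lemma \ref{recognize} and the previous paragraph, we may assume that $X$ is rational.

If $b_2\ge3$, apply Lemma \ref{noether} with $\mu=C$. If $b_2=2$, then by (D) there is a fiber class $F$ and a fiber class or exceptional class $G$ with $F\cdot G=1$. In the two cases we have, respectively,
\[
C=(C\cdot G)F+(C\cdot F)G,\qquad C=(C\cdot G+C\cdot F)F+(C\cdot F)G.
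\]
The coefficients are nonnegative because $F$ and $G$ are effective, so $\lambda\cdot C\ge0$. If $b_2=1$, then $X=\CP$, and $V$ has degree at least $3$ because $g>0$. So $\lambda$ is a nonnegative multiple of $H$.
\end{proof}

The same holds in $Y$. For adapted $J_X$ and $J_Y$, equation \eqref{canonical} therefore has no solution. By Lemma \ref{split}, $M$ is minimal when $g>0$.

\subsection{Minimality of Sums with $S^2$-bundles}

Suppose that $g=0$ and that $V$ is a fiber in $Y$. Then $V^2=0$ in $X$, so by McDuff's list $V$ is a fiber in $X$ too. Every map $S^2\to SO(2)$ is null-homotopic, so the gluing may be taken to respect the two fibrations. Hence $M$ is an $S^2$-bundle over the connected sum of the two bases.

If this base has positive genus, every sphere in $M$ is homologous to a multiple of the fiber and has square $0$. If both bases are spheres, then neither bundle is trivial, since a fiber of $S^2\times S^2$ is a section of the other projection. Two sections of odd square then glue to a section of even square, so $M=S^2\times S^2$. In both cases $M$ is minimal.

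\subsection{Minimality of Sums with $\CP$}\label{cp2}

Suppose that $Y=\CP$ and $V=nH$, where $n$ is $1$ or $2$. Then $V^2=-n^2$ in $X$, and we fix an adapted $J$ on $X$.

\begin{lemma}\label{pair}
If $M$ is not minimal, then $n=2$, and $X$ contains disjoint exceptional $J$-spheres $e_1,e_2\ne V$ with $e_1\cdot V=1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{split}, and write $A=A_X$ and $A_Y=dH$ with $d\ge0$. Equations \eqref{canonical} and \eqref{match} give
\[
A\cdot V=nd,\qquad -K\cdot A=1+(2n-3)d .
\]
The boundary of $\nu_X$ is a lens space, and $\CP\setminus\nu_Y$ is a rational homology ball. By Mayer--Vietoris, $H_2(X\setminus\nu_X;\mathbb Q)$ is identified both with $H_2(M;\mathbb Q)$ and with $V^\perp\subset H_2(X;\mathbb Q)$, preserving intersection numbers. By \eqref{pairing}, $E$ corresponds to the orthogonal projection $A+\frac dnV$ of $A$. Since $E^2=-1$, we obtain
\[
A^2=-d^2-1 .
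\]
In particular $A\neq0$. Write $A=\sum_{i=1}^rm_iC_i$, with distinct $J$-spheres $C_i\ne V$ and $m_1\ge\dots\ge m_r\ge1$. As $J$ is adapted,
\[
1\le\sum m_i\le-K\cdot A,\qquad C_i^2\ge-1 .
\]
If $d=0$, then $A$ is a single exceptional sphere with $A\cdot V=0$, contrary to relative minimality. So $d\ge1$. This forces $n=2$ and $\sum m_i\le d+1$. Also $r\ge2$, because $d^2+1$ is not a square.

Put $m=m_2+\dots+m_r$. Then
\[
d^2+1=-A^2\le\sum m_i^2\le m_1^2+m^2\le(m_1+m-1)^2+1\le d^2+1,
\]
where the third inequality is $(m_1-1)(m-1)\ge0$. So equality holds throughout. The first equality says that the $C_i$ are disjoint exceptional spheres. The others say that $r=2$, $m_2=1$ and $m_1=d$. Finally,
\[
2d=A\cdot V=d\,(C_1\cdot V)+C_2\cdot V,
\]
and both intersection numbers on the right are positive by relative minimality. Hence $C_1\cdot V=1$.
\end{proof}

In particular, $M$ is minimal when $V$ is a line.

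\subsection{Rational Blow-down}\label{rbd}

Only the conic remains, so $V$ is a $-4$-sphere in $X$.

\begin{proof}[Proof of Lemma \ref{blowdown}]
We may assume that $(X,V)$ is relatively minimal. Among all pairs $(e_1,e_2)$ as in Lemma \ref{pair}, choose one for which $d=e_2\cdot V$ is smallest. Relative minimality gives $d\ge1$. If $d=1$, both spheres meet $V$ once, transversely and positively, and we are done.

Suppose that $d\ge2$, and put $P=V+e_1+de_2$. Then
\[
P\cdot e_1=P\cdot e_2=0,\qquad P^2=P\cdot V=d^2-3>0,\qquad K\cdot P=1-d<0 .
\]
So $P$ is nef, and $X$ is rational by Lemma \ref{recognize}. Blow down $e_1$ and $e_2$ to obtain a rational manifold $X'$. Its homology is the orthogonal complement of $e_1$ and $e_2$, which contains $P$. Its canonical class is $K'=K-e_1-e_2$.

Let $E$ be an exceptional class of $X'$. It is exceptional in $X$, hence effective, so $E\cdot V=E\cdot P\ge0$. By Lemma \ref{adapted} it is represented by an exceptional $J$-sphere other than $V$, and this sphere is disjoint from $e_1$. Our choice of $d$ now gives $E\cdot P\ge d$. Thus
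\[
\lambda=P+dK'
\]
pairs nonnegatively with every exceptional class of $X'$. Writing $\kappa=(K')^2$, we compute
\[
K'\cdot\lambda=d\kappa-(d-1),\qquad \lambda^2=d^2\kappa-(d-1)^2-2 .
\]
Since $b^+=1$ and $P^2>0$, the reverse Cauchy--Schwarz inequality gives
\[
\kappa\le\frac{(K'\cdot P)^2}{P^2}=\frac{(d-1)^2}{d^2-3}\le1 .
\]
Hence $b_2(X')=10-\kappa\ge9$, and Lemma \ref{noether} applies to $X'$.

If $\kappa=1$, take $\mu=-K'$. It has value $1$ on every exceptional class and $K'\cdot\mu<0$, but $\lambda\cdot\mu=-1$. If $\kappa\le0$, take $\mu=\lambda$. Then $K'\cdot\mu<0$, but $\lambda\cdot\mu=\lambda^2<0$. Both cases contradict Lemma \ref{noether}, so $d=1$.
\end{proof}

Thus a non-minimal sum along a conic satisfies condition (1b). This completes the proof of Theorem \ref{main}.

\begin{remark}
Blowing down only $e_1$ turns $V$ into a $-3$-sphere. The last argument is therefore a symplectic relative of the results of Mohan Kumar and Murthy \cite{KM} on rational curves of square at least $-3$, which also use adjoint classes. The classes of symplectic spheres of square $-3$ and $-4$ in rational manifolds are studied in \cite{DLW}.
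\end{remark}

\end{document}
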